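\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,url}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Optimal packings of $d+2$ lines in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper completes the classification of optimal $(d+2)$-packings in $\mathbb{R}\mathbf{P}^{d-1}$, which were known for $d\leq6$ and for $d\equiv1\bmod3$.
In every remaining dimension, we construct the optimal packing and prove that it is unique.
These packings belong to a single family, except when $d\in\{8,15,18,21\}$.
The proof is based on planar convex geometry and requires no computer search.
\end{abstract}

\section{Introduction}

How close to orthogonal can $n$ lines through the origin of $\mathbb{R}^d$ be?
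For $n\leq d$ they can be orthogonal, and for $n=d+1$ the best lines pass through the vertices of a regular simplex.
In this paper, we settle the next case, $n=d+2$.

\subsection{Preliminaries}

An \textbf{$n$-packing} in $\mathbb{R}\mathbf{P}^{d-1}$ consists of $n$ unit vectors $\varphi_u\in\mathbb{R}^d$, and its \textbf{coherence} is $\mu=\max_{u\neq v}|\langle\varphi_u,\varphi_v\rangle|$.
It is \textbf{optimal} if it minimizes the coherence.
Two packings are \textbf{equivalent} if their Gram matrices are conjugate by a signed permutation.
We write $\one$ and $J$ for all-ones vectors and matrices, and $\lambda_1\geq\lambda_2\geq\cdots$ for eigenvalues.

\subsection{The state of play}

The case $d=2$ is elementary, and $d=3$ is due to Fejes T\'oth~\cite{Toth}.
Fickus, Jasper and Mixon~\cite{FJM} solved $d=4$ by quantifier elimination, and they extracted candidates for other dimensions from Sloane's database~\cite{Sloane}.
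Mixon and Parshall~\cite{MP} confirmed the candidates for $d=5,6$ with computer assistance, and they identified $d=8$ as the next open case.
Bukh and Cox~\cite{BC} proved that $\mu\geq3/(2d+1)$, and that equality is attainable exactly when $d\equiv1\bmod3$.
We will use the planar case of their bound on isotropic measures:

\begin{proposition}[\cite{BC}]\label{prop.bc}
The absolute values of the entries of an $n\times n$ orthogonal projection of rank $2$ sum to at most $4n/3$.
\end{proposition}

\subsection{The optimal packings}

Throughout, $n=d+2\geq10$ is not divisible by $3$, and
\[
k=\lfloor n/3\rfloor,\qquad r=n-2k-2.
\]
Given a square matrix $\Lambda$ of order $k+1$, define
\[
B(\Lambda)=\begin{bmatrix}J&2\Lambda-J&-J\\2\Lambda^\top-J&J&-J\\-J&-J&J\end{bmatrix},
\]
with blocks of sizes $k+1,k+1,r$.
We use two families of symmetric $\Lambda$, in which unspecified entries are zero.
In the \textbf{hook family}, the first row and column equal $(1,\ldots,1,\theta,0,\ldots,0)$, with $0\leq\theta<1$ and with sum $1+t$, where $0\leq t\leq k-1$.
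In the \textbf{square family}, the leading block is
\[
\begin{bmatrix}1&1\\1&t\end{bmatrix}\quad(0\leq t\leq1)
\qquad\text{or}\qquad
\begin{bmatrix}1&1&t-1\\1&1&0\\t-1&0&0\end{bmatrix}\quad(1\leq t\leq2).
\]

\begin{theorem}\label{thm.main}
Let $d\geq8$ with $d\not\equiv1\bmod3$.
Take the square family if $d\in\{8,15,18,21\}$, and the hook family otherwise.
There is exactly one pair $(m,\Lambda)$ with $m>k$ and $\Lambda$ in this family such that
\begin{equation}\label{eq.main}
\one^\top(mI+\Lambda)^{-1}\one=1,\qquad \one^\top(mI-\Lambda)^{-1}\one=\frac{2m}{r}-1.
\end{equation}
The optimal $(d+2)$-packing in $\mathbb{R}\mathbf{P}^{d-1}$ is unique up to equivalence.
It has coherence $1/(2m-1)$ and Gram matrix $(2mI-B(\Lambda))/(2m-1)$.
\end{theorem}

For $d=8$, we get $t=1$ and $m=1+\sqrt5$, which confirms Sloane's packing.
For the hook family, put $q=\lfloor t\rfloor+(t-\lfloor t\rfloor)^2$. Then \eqref{eq.main} reads
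\begin{equation}\label{eq.hook}
(m-t)^2=(m-k)(m^2+m-q),\qquad (m+t)^2=\Big(\frac{2m^2}{r}-m-k\Big)(m^2-m-q).
\end{equation}
Dividing by $m^2$ shows that the optimal coherence satisfies $1/\mu=(2d+1)/3-c+o(1)$.
Here $c=4\sqrt3-20/3$ for $d\equiv0\bmod3$, and $c=4\sqrt2-16/3$ for $d\equiv2\bmod3$.

\subsection{Roadmap}

Section~2 introduces fractional Young diagrams, and Section~3 builds packings from them.
Section~4 shows that every optimal packing splits into three nearly equal classes that are linked by three diagrams.
Sections~5 and~6 treat the two possible lists of class sizes.

The idea of passing to the kernel of the Gram matrix and comparing with a hexagon comes from Bukh and Cox~\cite{BC}.
Sign conditions like the one in Lemma~\ref{lem.plane} are familiar from work on projection constants~\cite{CL}, and Section~\ref{sec.high} treats a relative of the Ahlswede--Katona problem on sums of squared degrees~\cite{AK}.
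Decimal bounds come from evaluating the displayed formulas and rounding in the safe direction.

\section{Diagrams}

A \textbf{diagram} is a matrix $\Lambda$ in which every row and column has the form $(1,\ldots,1,\theta,0,\ldots,0)$ with $0\leq\theta\leq1$.
The \textbf{length} of a row or column is its sum, and we name a diagram by its nonzero row lengths.
The lengths of the first row and column are the \textbf{arms}, and deleting this row and column leaves the \textbf{core}.
The \textbf{area} $A$ is the sum of all entries.
Let $R$ and $C$ be the sums of the squared row and column lengths.
The row and column through an entry have total length at most $A+1$, and so $R+C\leq A^2+A$.

Fix $m>\|\Lambda\|$, and put $\ell=1/m$ and $\kappa_0=1+\ell^2/4$.
Attach vectors $w=(\alpha,\beta)$ to the rows $u$ and columns $v$ by solving
\[
w_u=(1,0)+\ell\sum_v\Lambda_{uv}w_v,\qquad w_v=(0,1)+\ell\sum_u\Lambda_{uv}w_u.
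\]
The \textbf{slope} of a row is $\beta_u/\alpha_u$, and the slope of a column is $\alpha_v/\beta_v$.
Define
\[
H=\sum_u\beta_u=\sum_v\alpha_v,\qquad F_r=\sum_v(\beta_v-1),\qquad F_c=\sum_u(\alpha_u-1).
\]
These count weighted walks, and so they increase with $\Lambda$.
We also use the normalizations
\begin{gather*}
h=\ell H,\qquad D=\frac1{1+h},\qquad g=1-D,\qquad\gamma=mg=DH,\qquad\hat A=m\gamma,\\
\xi_r=F_r/H,\qquad\xi_c=F_c/H,\qquad\Xi=\xi_r+\xi_c,
\end{gather*}
with $\xi_r=\xi_c=0$ when $\Lambda=0$.
If row $u$ has length $a_u$, then $F_r=\ell\sum a_u\beta_u$ and $H=\ell\sum a_u\alpha_u$.
Thus $\xi_r$ is an average of the row slopes, and likewise $\xi_c$ is an average of the column slopes.
Put $\nu(a)=\theta(1-\theta)$, where $\theta$ is the fractional part of $a$.

All of these quantities can be computed by removing one row at a time.
By transposition, the same is true of columns.

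\begin{lemma}\label{lem.peel}
Let the first row have length $a$ and slope $P$, and put $x=\ell a$, $\kappa=1+\ell^2\nu(a)$ and $p=P/\kappa$.
Let primes refer to the \textbf{rest}, that is, the diagram obtained by deleting this row.
Then the first row has $\alpha=1/(\kappa D)$, and
\begin{gather*}
P=x-g'(x-\xi_r'),\qquad\gamma=\gamma'+p,\qquad\gamma\xi_r=\gamma'\xi_r'+px,\qquad x=P+h(P-\xi_r),\\
H=H'+\frac{p}{DD'},\qquad F_r=F_r'+\frac{Pp}{DD'},\qquad F_c=F_c'+\frac1{\kappa DD'}-1.
\end{gather*}
A row of slope $\rho$ in the rest has slope at most $\rho D'/D$ in $\Lambda$.
A column of slope $\rho$ in the rest has slope at most $\rho+\ell/D'$ in $\Lambda$.
\end{lemma}

\begin{proof}
The rest is supported on columns in which the first row is $1$.
Eliminating the rest from the linear system therefore gives
\[
w_1=\frac{(1+h',\,x+\ell F_r')}{N},\qquad N=\kappa-\ell x-\ell^2F_r'.
\]
The same elimination shows that $F_c+1-F_c'$, $H-H'$ and $F_r-F_r'$ equal $N\alpha_1^2$, $N\alpha_1\beta_1$ and $N\beta_1^2$.
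Hence $N=\kappa D/D'$, and the identities follow by substitution.
For the slopes, note that restoring the first row replaces the vector $(0,1)$ in column $v$ by $(0,1)+\ell\Lambda_{1v}w_1$, and that $(0,1)+\ell w_1=(\ell/\kappa,D')/D$.
\end{proof}

\begin{lemma}\label{lem.ineq}
Suppose $g\leq1/2$ and the largest slope $P$ is at most $2/3$.
Then $P$ is attained by the first row or column, deleting that row or column leaves all slopes at most $P$, and:
\begin{itemize}
\item[(a)] $P\leq\min\{H,\kappa_0\gamma\}$, $\;\xi_r\leq\ell R/A$ and $\xi_c\leq\ell C/A$.
\item[(b)] $\Xi\leq X+g/X$ for every $X\geq P$, and $\Xi\leq\gamma+\ell$.
\item[(c)] $A-\ell^2(A^2+2A-R-C)/2\leq\hat A\leq A\leq mH$.
\end{itemize}
\end{lemma}

\begin{proof}
The vectors of consecutive rows differ by a nonnegative combination of column vectors.
Since all slopes are less than $1$, the row slopes are nonincreasing, and so are the column slopes.
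After transposing, the first row has slope $P$.
Deleting it subtracts a nonnegative multiple of $w_1$ from every other $w$, and so the rest has slopes at most $P$.

For (a), the bounds on $P$ follow from Lemma~\ref{lem.peel} and $\alpha_1\geq1$.
Next, $\xi_r=\ell\sum a_u\beta_u/\sum\beta_u$, and $\beta_u/a_u$ is $\ell$ times the average of the nonincreasing sequence $\beta_v$ along row $u$.
This average is smaller for longer rows, and so Chebyshev's sum inequality gives $\xi_r\leq\ell R/A$.
The bound on $\xi_c$ is symmetric.

For (b), put $\psi(X)=X^2H-X(F_r+F_c)+gH$, which increases for $X\geq P$.
Since $gH=H-\gamma$, Lemma~\ref{lem.peel} shows that restoring the first row adds $P-p\geq0$ to $\psi(P)$.
By induction, $\psi(P)\geq P-p$, which proves the first bound.
If $P\leq\gamma$, take $X=\gamma$ to get the second.
Otherwise $g/P<\ell$, and since $PH\leq P^2/D\leq1$, we have
\[
H\Xi\leq(P+\ell)H-(P-p)/P\leq(p+\ell)H\leq(\gamma+\ell)H.
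\]

For (c), iterating Lemma~\ref{lem.peel} gives
\[
0\leq m^2(A-\hat A)\leq\sum_{i<j}a_j(a_i-a_j)+\sum_i\nu(a_i)a_i\leq\frac{A^2-R}{2}-\sum_j(j-1)a_j^2+\frac A4.
\]
Only the last nonzero row can be shorter than $1$, and so
$\sum(j-1)a_j^2\geq\sum(j-1)a_j-A/4\geq(C-A)/2-A/4$.
Finally, $H=\ell\sum a_u\alpha_u\geq\ell A$.
\end{proof}

\section{Packings from diagrams}

Let $\mathcal B$ be the set of symmetric $n\times n$ matrices with unit diagonal and entries in $[-1,1]$.
The formula $G=(2mI-B)/(2m-1)$ identifies Gram matrices of $n$-packings in $\mathbb{R}\mathbf{P}^{n-3}$ of coherence at most $1/(2m-1)$ with those $B\in\mathcal B$ for which $\lambda_1=\lambda_2=2m$.

Partition the indices into classes $V_1,V_2,V_3$ of sizes $n_i$, with indicator matrix $L\in\mathbb{R}^{n\times3}$.
Let $\Lambda_i$ be a diagram whose rows and columns lie in the two classes other than $V_i$.
Assume that no index labels a nonzero row or column in two different diagrams.
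Let $M$ be the symmetric matrix with these off-diagonal blocks, and put
\begin{equation}\label{eq.form}
B=L(2I-J)L^\top+2M,\qquad\Gamma=L^\top(I-\ell M)^{-1}L,\qquad K=\Gamma+m(J-I),
\end{equation}
where $m>\|M\|$.
Subscripts on $H,h,D,\ldots$ refer to the three diagrams.
Then $\Gamma_{12}=H_3$, and $\Gamma_{ii}-n_i$ is the sum of one term $F_r$ or $F_c$ from each diagram that meets $V_i$.
The term $F_r$ goes to the class that contains the columns.

\begin{lemma}\label{lem.inertia}
The matrices $K$ and $2mI-B$ have equal nullity.
If $K\succeq0$, then $\lambda_2(B)\geq2m$.
\end{lemma}

\begin{proof}
The two Schur complements of $\left[\begin{smallmatrix}2(mI-M)&L\\L^\top&(I-J)/2\end{smallmatrix}\right]$ are $-\ell K/2$ and $2mI-B$.
Comparing inertias, the nullities agree, and $2mI-B$ has one fewer negative eigenvalue than $K$ has positive eigenvalues.
\end{proof}

\begin{lemma}\label{lem.single}
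Let $k<m\leq n/3$, and let $\Lambda$ be a diagram of order $k+1$ with arms at most $k$.
\begin{itemize}
\item[(a)] If $\Lambda$ is symmetric and \eqref{eq.main} holds with $\geq$ in both places, then $\lambda_2(B(\Lambda))\geq2m$.
\item[(b)] Each family admits at most one solution of \eqref{eq.main} with first coordinate greater than $k$.
If a member satisfies \eqref{eq.main} at $m$ with $<$ in both places, then that coordinate is less than $m$.
\item[(c)] Suppose $\lambda_1(B(\Lambda))=\lambda_2(B(\Lambda))=2m$ and the core has area at most $1$.
If $n=3k+1$, suppose also that both arms are at least $2$.
Then $\Lambda$ is symmetric and satisfies \eqref{eq.main}.
\end{itemize}
\end{lemma}

\begin{proof}
For symmetric $\Lambda$, we have $\Gamma_{11}\mp H=m\one^\top(mI\pm\Lambda)^{-1}\one$.
The two inequalities thus say that $K\succeq0$, and the two equalities say that $K$ has rank $1$.
This proves (a).

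Both left-hand sides in \eqref{eq.main} decrease strictly with $m$, and the vectors $(mI\pm\Lambda)^{-1}\one$ are positive.
Along each family, the first left-hand side therefore decreases strictly and the second increases strictly.
This proves (b).

In (c), $K$ has rank $1$, and so $F_r=F_c$ and $D=r/m$.
Start from the symmetric diagram whose arms equal the shorter arm of $\Lambda$, and lengthen its first row $u$.
When this row has length $a$ and ends with $\theta$ in column $v$, the derivative of $F_r-F_c$ is $2\ell(\beta_u\beta_v-\alpha_u\alpha_v)$.
The slope of $u$ is at least $\ell aD$, and the slope of $v$ is at most $\ell\theta/D$.
Either $a\geq2\theta$ and $D\geq9/11$, or $a\geq3\theta$ and $D\geq3/5$.
The derivative is therefore positive, and so the arms of $\Lambda$ are equal.
\end{proof}

From now on, we fix
\[
m=\tfrac12\max_{B\in\mathcal B}\lambda_2(B),\qquad f=m-k,\qquad E=n-3m,\qquad\varepsilon=\ell E.
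\]
Proposition~\ref{prop.bc}, applied to the span of two top eigenvectors, gives $m\leq n/3$.
The next lemma supplies lower bounds. Put
\[
\Phi(A)=\tfrac14(A^2+4A-1),\qquad\Theta=(k+1)mf-m^2(1-f).
\]

\begin{lemma}\label{lem.lower}
For each $n$ in Table~\ref{table}, we have $m\geq m_0$. Furthermore:
\begin{itemize}
\item[(a)] If $n=3k+1$, then $f\geq.171+\ell/8$.
\item[(b)] If $n=3k+2\geq14$, then $f\geq.535+\ell/8$.
\item[(c)] If $n=3k+2\geq26$, then $\Theta\geq\Phi(mf)-\nu_0$, where $\nu_0=.09$ for $n=26$ and $\nu_0=1/4$ otherwise.
\end{itemize}
\end{lemma}

\begin{proof}
The tabulated parameters satisfy Lemma~\ref{lem.single}(a), and they imply (a)--(c) for the tabulated $n$.
For the other $n$, temporarily let $m=k+f$ denote a trial value.

For (a), we have $k\geq7$. Take $f=.171+\ell/8$, so that $\ell\leq.14$.
Use sizes $(k,k,k+1)$ and $\Lambda_3=0$, and let $\Lambda_1,\Lambda_2$ be single rows in $V_3$ of length $mx$, where $x=.414+.07\ell$.
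Each has $H=x/N$, $F_r=x^2/N$ and $F_c=1/N-1$, with $0\leq N-(1-\ell x)\leq\ell^2/4$.
Then $F_r\geq f$. Since $x/(1-\ell x)\leq.414+.261\ell$, we also have
\[
2(H-F_c)+\ell H^2\leq.828-.134\ell+.04\ell^2\leq1-f.
\]
Thus $\Gamma_{11}=\Gamma_{22}\geq m$ and $m\Gamma_{33}\geq(m+H)^2$, which gives $K\succeq0$.

For (b) and (c), take the member of the hook family with $\gamma=f$, and put $x=\ell t$.
Applying Lemma~\ref{lem.peel} twice gives $\gamma'=x/\kappa$ and $P=D'x+\ell/\kappa$.
Hence $0\leq\gamma-2\gamma'\leq\ell$, and
\[
\gamma\xi_r=\ell\gamma+x(\gamma-\gamma')-(1-1/\kappa)\geq\ell^2\big(\Phi(mf)-\tfrac14\big).
\]
We have $K\succeq0$ as soon as $m^2\gamma\xi_r\geq\Theta$.
The trial value is therefore a valid lower bound whenever
\[
\ell^2\big(\Theta-\Phi(mf)+\tfrac14\big)=2f-1-f^2(\tfrac14+\ell)+\ell^2/2
\]
is nonpositive.
This expression increases with $f$, is negative at $f=.535+\ell/8$, and is positive at $f=2/3$.
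The true value of $f$ is at least its root.
\end{proof}

In what follows, numerical estimates for a tabulated $n$ use $m_0\leq m\leq n/3$.

\section{Diagrams from optimal packings}

Fix any $B\in\mathcal B$ with $\lambda_2(B)=2m$.
We first represent $B$ by vectors in the plane.

\begin{lemma}\label{lem.plane}
We have $\lambda_1(B)=2m$.
There are nonzero $y_1,\ldots,y_n$ spanning $\mathbb{R}^2$ such that $\sum_vB_{uv}y_v=2my_u$, and $B_{uv}=\operatorname{sign}\langle y_u,y_v\rangle$ whenever this inner product is nonzero.
Each $y_u$ lies on the boundary of the polygon
\[
Z=\frac\ell2\sum_v[-y_v,y_v].
\]
After changing signs so that parallel vectors are equal, each row of $B$ is constant on each parallel class.
At most two pairs $\{u,v\}$ have $|B_{uv}|<1$.
\end{lemma}

\begin{proof}
Our bounds show that $2m$ is not an integer.
They also give $2m>.6n$, and so $\operatorname{tr}B^2\leq n^2$ implies $\lambda_3<2m$.
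No eigenvector $x$ for $2m$ satisfies $x^\top(B'-B)x\leq0$ for all $B'\in\mathcal B$.
Otherwise $B_{uv}=\operatorname{sign}(x_ux_v)$ on the support of $x$, and $2m$ would be the size of this support.
By first-order perturbation, $\lambda_2$ is therefore not simple, and so $\lambda_1=\lambda_2$.

Let the columns of $Y\in\mathbb{R}^{n\times2}$ span the eigenspace.
By maximality, no matrix $Y^\top(B'-B)Y$ with $B'\in\mathcal B$ is positive definite.
Separation gives a nonzero $\Omega\succeq0$ whose inner product with each such matrix is nonpositive.
The previous paragraph excludes rank $1$, and so we may change basis to make $\Omega=I$.
The rows $y_u$ of $Y$ then satisfy the sign condition.

If $B'\in\mathcal B$ has $Y^\top B'Y=Y^\top BY$, then $B'$ is also a maximizer.
Hence $\lambda_1(B')=2m$, which forces $B'Y=BY$.
This rigidity excludes $y_u=0$.
It follows that $y_u$, which maximizes $\langle\cdot,y_u\rangle$ over $Z$, is a boundary point.
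In particular, parallel vectors agree up to sign.

Consider the block of $B$ between two orthogonal parallel classes.
By rigidity, its row and column sums cannot be changed while preserving its total.
It is therefore $1\times1$ or constantly $\pm1$.
Finally, the pairs with $|B_{uv}|<1$ are disjoint, and each gives a traceless symmetric matrix $y_uy_v^\top+y_vy_u^\top$.
Three such matrices would be linearly dependent, which would also violate rigidity.
\end{proof}

As such, the maximizers $B$ correspond exactly to the optimal packings.
We now cut the boundary of $Z$ using an inscribed triangle of largest area.

\begin{lemma}\label{lem.three}
After a signed permutation, $B$ has the form \eqref{eq.form} with $\|M\|<m$, and parallel vectors lie in the same class.
Put $S=D_1+D_2+D_3$ and $X_i=D_i/(S-D_i)$.
The following hold for every ordering of the indices.
\begin{itemize}
\item[(a)] $\ell\Gamma_{11}=D_1/(D_2D_3)$.
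\item[(b)] A row or column that runs along $V_1$ has slope at most $X_1$ and length at most $(n_1+E)/2$.
\item[(c)] $X_1\leq\ell n_1/2$. Equivalently, $D_1\leq Sn_1/(2m+n_1)$.
\item[(d)] $S\geq3\sqrt3/(2\kappa_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose vertices $e_1,e_2,e_3$ of $Z$ that span a positively oriented triangle of largest area.
Put $\delta_3=\det(e_1,e_2)$ and cyclically, so that $\sum\delta_ie_i=0$.
The line through $e_i$ parallel to the opposite side supports $Z$.
Comparing with the triangle in which $e_i$ is negated gives $\delta_i\geq0$.
If $\delta_i=0$, then these supporting lines make $Z$ a parallelogram with every $y_u$ at the midpoint of a side.
Every row of $B$ would then have an entry in $(-1,1)$, contrary to Lemma~\ref{lem.plane}.
Thus $e_1,-e_3,e_2,-e_1,e_3,-e_2$ occur in this order around $Z$.

Change signs so that the arc from $e_1$ to $-e_3$ consists of steps $\ell y_v$, and let $V_2$ be the set of these $v$.
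Define $V_3$ and $V_1$ cyclically. Then
\[
\ell\sum_{V_1}y_v=-e_2-e_3,\qquad e_1=\frac\ell2\Big(\sum_{V_1}y_v-\sum_{V_2\cup V_3}y_v\Big).
\]
For $u\in V_1$, the supporting lines place $y_u$ in the cone spanned by $e_1-e_2$ and $e_1-e_3$.
The boundary point $y_u$ is therefore reached from $e_1$ by steps from just one of $V_2$ and $V_3$.
A boundary point has a unique representation whose coefficients lie in $[-1,1]$ and are constant on parallel classes.
Hence $B$ has the form \eqref{eq.form}, with $y_u=e_1+\ell\sum_vM_{uv}y_v$.

For the indices of $\Lambda_3$, we may write $y_u=\alpha_ue_1+\beta_ue_2$ with $\alpha_u,\beta_u\geq0$.
Then $\alpha+\beta=\one+\ell M(\alpha+\beta)$ on these indices, and so $\|\Lambda_3\|<m$.
These coordinates are the vectors $w$ of Section~2.
The first displayed identity says that $\sum_jK_{ij}e_j=0$, so $K$ is a multiple of $\delta\delta^\top$.
This proves (a), and it allows us to scale the determinant so that $\delta_i=D_i$.

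The cone condition now gives the slope bound in (b).
By (a),
\[
\ell n_1-2X_1=\sum h(X_1-\xi),
\]
where the sum is over the two diagrams that meet $V_1$, and $H\xi$ is the contribution of the diagram to $\Gamma_{11}$.
Each term is nonnegative, which gives (c).
Nesbitt's inequality $\sum X_i\geq3/2$ gives $\ell n_1-2X_1\leq\varepsilon$.
By Lemma~\ref{lem.peel}, a length $a$ along $V_1$ satisfies $\ell a\leq X_1+(\ell n_1-2X_1)\leq(\ell n_1+\varepsilon)/2$.

For (d), let $z$ be the vector of the first index of $V_1$ in $\Lambda_3$, or $e_1$ if $\Lambda_3=0$.
Define $z'$ in the same way from $V_3$ and $\Lambda_1$.
By Lemma~\ref{lem.peel}, both $\det(z,e_2)$ and $\det(-z',e_2)$ are at least $1/\kappa_0$.
The ray through $e_1-e_3$ meets the segment $[z,-z']$, and so $Z$ contains $(e_1-e_3)/(\kappa_0(S-D_2))$.
This point and its cyclic analogues span another inscribed triangle. Comparing areas,
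\[
S\geq\frac{2S^2}{\kappa_0^2\prod_i(S-D_i)}\geq\frac{27}{4\kappa_0^2S}.\qedhere
\]
\end{proof}

Put $\bar g=g_1+g_2+g_3=3-S$.
By (d), $\bar g<.463$ and $X_i\leq1/(2-\bar g)<2/3$, so Lemma~\ref{lem.ineq} applies to all three diagrams.
Summing (a) gives
\begin{equation}\label{eq.sum}
3+\varepsilon+\sum_ih_i\Xi_i=\frac{2+D_1D_2(h_1-h_2)^2}{D_3}+D_3(1+h_1)(1+h_2).
\end{equation}

We also record the sign condition in these coordinates.
Put $G_3=-D_1D_2\langle e_1,e_2\rangle$ and cyclically, so that $G_1+G_2=D_3^2\|e_3\|^2>0$.
The \textbf{scaled slope} of an index of $V_i$ in the diagram between $V_i$ and $V_j$ is its slope times $D_i/D_j$.
If $u\in V_1$ and $v\in V_2$ have scaled slopes $\rho$ and $\rho'$ in $\Lambda_3$, then $\langle y_u,y_v\rangle$ has the sign of
\begin{equation}\label{eq.sign}
\rho G_1+\rho'G_2-(1-\rho)(1-\rho')G_3.
\end{equation}
If $M_{uv}>0$, this is nonnegative.
It stays nonnegative when $\rho,\rho'$ are increased within $[0,1)$, since the angle decreases.
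If some index of $V_2$ belongs to no diagram, then its vector is $e_2$, and so
\begin{equation}\label{eq.free}
\rho(G_1+G_3)\leq G_3.
\end{equation}

Next, we show that the diagrams are small and that the classes are balanced.

\begin{lemma}\label{lem.sizes}
Every $n_i$ is at most $k+1$.
If $n=16$, then $\bar g<1/3$.
If $n=14$ or $n\geq17$, then $\bar g<.21$, and $m\bar g$ is at most $1.27$ for $n=3k+1$ and at most $.89$ for $n=3k+2$.
\end{lemma}

\begin{proof}
With $t=\bar g/3$, Lemma~\ref{lem.three}(a) gives
\[
\varepsilon=\sum_ih_i(1-\Xi_i)+\frac{3\sum_i(g_i-t)^2}{2D_1D_2D_3}.
\]
Take $X\geq\max X_i$ with $X+1/X\leq(5-\bar g)/2$, and put $\phi(g)=g(1-X-g/X)/(1-g)$.
By Lemma~\ref{lem.ineq}(b),
\[
h_i(1-\Xi_i)\geq\phi(g_i)=\phi(t)+\phi'(t)(g_i-t)-\frac{(X+1/X-1)(g_i-t)^2}{D_i(1-t)^2}.
\]
No term of $\sum(g_i-t)^2$ exceeds two thirds of the sum.
If $g_1\geq g_2\geq g_3$, the average of $D_1D_2D_3/D_i$ with these weights is therefore at most $1-(g_1+2g_2)/3\leq1-t$.
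Since $X+1/X-1\leq3(1-t)/2$, we obtain $\varepsilon\geq3\phi(t)$.
The choice $X=1/(2-\bar g)$ yields
\begin{equation}\label{eq.stable}
\varepsilon\geq\frac{\bar g(3-7\bar g+4\bar g^2-\bar g^3)}{(2-\bar g)(3-\bar g)}\geq\frac{\bar g}2-\frac{4\bar g^2}5.
\end{equation}
For $n=14$, we have $\varepsilon\leq.0662$ and $\bar g\leq.4328$.
For $n\geq17$, we have $\varepsilon\leq.0681$ and $\bar g\leq.4228$.
In both cases, \eqref{eq.stable} forces $\bar g<.21$.
The bounds on $m\bar g$ then follow from \eqref{eq.stable} and Lemma~\ref{lem.lower}.

By Lemma~\ref{lem.three}(c) and convexity,
\[
n_2+n_3\geq2m(X_2+X_3)\geq2m-\frac{2m\bar g}{4-\bar g}.
\]
To get $n_1\leq k+1$, it suffices that $m\bar g/(4-\bar g)$ be less than $f+1/2$ when $n=3k+1$, and less than $f$ when $n=3k+2$.
For $n=10,11,13,16$, Lemma~\ref{lem.three}(d) bounds this quantity by $.44,.47,.54,.64$.
For all other $n$ it is less than $.34$.

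Finally, for $n=16$ we may now take $X=.6$.
Then $3\phi(t)>.08>\varepsilon$ on the remaining range $1/3\leq\bar g\leq.426$.
\end{proof}

The class sizes are thus $(k+1,k+1,r)$, or else $n=3k+1$ and they are $(k,k,k+1)$.

\section{Packings with two large classes}

In this section, the sizes are $(k+1,k+1,r)$.
We drop the subscript from $\Lambda_3$ and its parameters, and we place its rows in $V_1$.
We call $\Lambda_1,\Lambda_2$ the \textbf{side diagrams}, assume $H_1\geq H_2$, and put $\eta=H_1+H_2$.
Lemma~\ref{lem.three}(a) becomes
\begin{align}
\gamma&=m-r+\omega,\qquad\eta(D-H_1)\leq\omega\leq D\eta(1+h_2),\label{eq.omega}\\
\gamma\xi_c&=(k+1)g-(1-f)-D_1(H_1-H_2)-D\zeta_2,\label{eq.col}\\
\gamma\xi_r&=(k+1)g-(1-f)+D_2(H_1-H_2)-D\zeta_1.\label{eq.row}
\end{align}
Here $\omega=D(\eta+\ell H_1H_2)-(\Gamma_{33}-r)$, and $\zeta_i\in[0,H_i^2]$ is the contribution of $\Lambda_i$ to $\Gamma_{11}+\Gamma_{22}$.
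Since $X_3<D$, we have $\omega\geq0$, with equality only if $\eta=0$.
From \eqref{eq.sum} and Lemma~\ref{lem.ineq}(b),
\begin{equation}\label{eq.cost}
\begin{gathered}
E\geq H(1+g-\Xi)+\sum_{i=1,2}H_i\big(D(1+h_i/2)-\Xi_i\big),\\
H(1+g-\Xi)\geq\Pi:=H(1-X)(1-g/X)
\end{gathered}
\end{equation}
for any $X\geq\ell(k+1)/2$.
The bound $\Pi$ increases with $g$ while $g(2-g)<X$.
We call the two summands the \textbf{side terms}.

\subsection{The case $n=3k+1$}

\begin{lemma}\label{lem.one}
If $n=3k+1$, then $n=10$, $\eta=0$ and $\Lambda=(2,2)$.
\end{lemma}

\begin{proof}
By \eqref{eq.omega}, $\gamma\geq1+f$.

\textbf{Case I:} $k\geq6$.
By Lemma~\ref{lem.sizes}, $\gamma_1\leq.1$, and so the side terms are nonnegative.
Then
\[
1-3f=E\geq\Pi\geq\frac{(1+f)((k-1)^2-4f^2)}{2(k^2-1)}.
\]
This fails for $k=6$, where $f\geq.1928$, and for $k=7$, where $f\geq.188$.
For $k\geq8$, Lemma~\ref{lem.lower}(a) shows that $3f$ plus the right-hand side exceeds $1.097-.8/(k+1)>1$.

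\textbf{Case II:} $k=5$.
Here $\varepsilon\leq.07829$, $g\geq.2304$ and $\ell\Pi\geq.07605$.
Since $\bar g<1/3$, we have $g_i\leq.103$ and $D-\Xi_i\geq.4742-4.334g_i$ for $i=1,2$.
Thus \eqref{eq.cost} gives $m\leq5.2017$, $g\leq.25$ and $g_i\leq.005$.
Using $\Xi_i\leq2H_i$, it then gives $\eta\leq.0168$.
Now \eqref{eq.omega}--\eqref{eq.row} imply $6.22\leq\hat A\leq6.32$ and
\[
m\xi_r,\ m\xi_c\geq6-\frac{m(1-f+\eta)}{1+f+.733\eta}\geq2.48.
\]
By Lemmas~\ref{lem.ineq} and~\ref{lem.three}, we have $R,C\geq2.48A$ and $A\leq6.81$, and the arms are at most $3.204$.

Put $\phi(x)=x(x-2.48)$, so that the column lengths $b_j$ satisfy $\sum\phi(b_j)\geq0$.
Suppose $\Lambda_{32}=0$.
Then $1\leq b_3\leq b_2\leq2$ and $b_4<1$.
Since $\phi\leq-.96$ on $[1,2]$, we need $b_1>3$, and then $b_1+b_3\leq4.81$.
Convexity gives $\phi(b_1)+\phi(b_3)<.92$, a contradiction.
By symmetry, both $\theta=\Lambda_{23}$ and $\theta'=\Lambda_{32}$ are positive.
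Then $A=6+\theta+\theta'$, because there is no third fractional entry.
After transposing, $\theta'\leq\theta$, and
\[
\sum\phi(b_j)=-.88+1.52\theta'+\theta'^2-.48\theta+\theta^2.
\]
This is negative when $\theta+\theta'\leq.81$.

\textbf{Case III:} $k=4$.
Lemma~\ref{lem.three} gives $g_1\leq.068$ and $D\geq.65$, so the side terms are nonnegative.
It also bounds the arms by $2.7$.
Since $A\geq5.06$, we have $\Lambda=(2+\theta_1,1+\theta,\theta_2)$ with $\theta\leq1$ and $\theta_i\leq.7$.
Hence
\[
R+C=4A-2+2(\theta^2+\theta_1^2+\theta_2^2)\leq4.39A.
\]
With $g\geq.2863$, this gives $\varepsilon\geq h(1+g-4.39\ell)>.096$, whereas $\varepsilon<.093$.

\textbf{Case IV:} $k=3$.
Here $A\geq\hat A\geq m(m-2)\geq4$, and the arms are at most $2.15$.
Thus $\Lambda=(2+\theta_1,1+\theta,\theta_2)$.
After transposing, $\theta_2\leq\theta_1$, and so $1-\theta\leq2\theta_1$.
By Lemma~\ref{lem.peel}, the slope $P$ of the first row satisfies
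\[
mP\geq a_1-\ell^2\sum_{j>1}a_j(a_1-a_j)\geq2+(1-8.15\ell^2)\theta_1.
\]
Since $P\leq2\ell$, we get $\theta_1=0$ and $\Lambda=(2,2)$.
Then $\hat A=4$, which forces $\omega=0$.
\end{proof}

\subsection{Small side diagrams}

For the remainder of this section, $n=3k+2$.

\begin{lemma}\label{lem.side}
If $n=11$, then $g_1<.07$.
If $n\geq14$, then $\eta<.11$.
If $n\geq26$, then also $\gamma\leq.66$ and $f\leq.582$.
\end{lemma}

\begin{proof}
For $n=11$, Lemma~\ref{lem.three} gives $g_1\leq.1215$ and $.7174\leq D\leq.8585D_1$.
Each side term is at least
\[
H_i\big(.7174(1+h_i/2)-11g_i/3-.2803\big)\geq0.
\]
Keep this term for $i=1$, and evaluate $\Pi$ at $X=.5606$ and $D=.8585D_1$.
The resulting lower bound on $\varepsilon$ is concave in $h_1$, and it exceeds $.086$ at $g_1=.07$ and at $g_1=.1215$.
Since $\varepsilon<.084$, the claim follows.

For $n\geq14$, Lemma~\ref{lem.sizes} gives $\eta\leq.385$ and $D\geq1-.89\ell$.
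Take $X=1/2+.233\ell$, so that $\Pi\geq\gamma(1-X)(1-g)$ for $\gamma\leq.66$.
Suppose $\eta\geq.11$.
The side terms then total at least
\[
\eta(D-\min\{2\eta,\eta+\ell\})\geq.11(.78-.89\ell).
\]
Also, \eqref{eq.omega} gives $\gamma\geq f+.0979(1-\ell)\geq.6329$.
Thus $E\geq.4022-.446\ell+.093\ell^2$.
This contradicts Table~\ref{table} for $n\leq26$, and it contradicts Lemma~\ref{lem.lower}(b) for $n\geq29$, where $\ell\leq.105$.

Now let $n\geq26$, so that $\ell\leq.117$.
If $f>.582$, then $\Pi>.256>E$.
If $\gamma>.66$, then $\omega\leq\eta$ gives $.2878+.675\eta\leq E\leq.02+3\eta$, and so $\eta>.11$.
\end{proof}

\subsection{Low dimensions}

\begin{lemma}\label{lem.low}
If $n\leq23$, then $\eta=0$ and $A<5$.
If $n\leq14$, then the core is zero.
\end{lemma}

\begin{proof}
Put $z_i=mH_i$ and $z=z_1+z_2$.
Equations \eqref{eq.omega}--\eqref{eq.row} and Lemma~\ref{lem.ineq}(a) give
\begin{gather}
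z(D-\ell z)\leq\hat A-mf,\label{eq.A}\\
\hat A(2k+2-m\Xi)\leq2m^2(1-f)+D(z_1^2+z_2^2),\label{eq.B}\\
\min\{R,C\}\geq(\hat A/A)\min\{R,C\}\geq\Theta-z\big(m-(k+1)(D-\ell z)\big).\label{eq.C}
\end{gather}
In \eqref{eq.B}, we bound $D$ by $1$, or by $3\ell\leq.841$ when $n=11$.
All three conditions are then weakest at $m=m_0$.

Lemma~\ref{lem.side} gives $z_i\leq1.02$ for $n=11$, and $z\leq.11m$ otherwise.
Insert the bound $m\Xi\leq(k+1)/2+2\hat A/(k+1)$ from Lemma~\ref{lem.ineq}(b) into \eqref{eq.B}.
For $n=11$, this gives $\hat A\leq2.77$.
For the other $n$, it gives the first bound below. The others follow from \eqref{eq.A}, Lemma~\ref{lem.ineq}(c) and \eqref{eq.C}.
\[
\begin{array}{c|cccc}
n&\hat A\leq&z\leq&A\leq&\min\{R,C\}\geq\\\hline
14&2.90&.43&3.14&3.5\\
17&3.50&.47&3.73&4.9\\
20&4.12&.56&4.34&6.3\\
23&4.75&.67&4.97&7.8
\end{array}
\]
The diagram $(2,1)$ has $\hat A=3-\ell^2$.
For $n\leq14$, it is therefore not contained in $\Lambda$, and so the core is zero.

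Suppose $\eta>0$.
Both side diagrams have area less than $1$, and so each nonzero one consists of a single fractional entry.
If both are nonzero, then $\Lambda$ is integral by Lemma~\ref{lem.plane}.
Otherwise $\Lambda$ has at most one fractional entry, and it is not symmetric, because \eqref{eq.col} and \eqref{eq.row} give $\xi_r>\xi_c$.
We list the diagrams that satisfy the above bounds, up to transposition and with $0\leq\theta<1$.
From here on, we use $m\Xi\leq(R+C)/A$ in \eqref{eq.B}.

For $n=20,23$, the candidates are $(2+\theta,2)$, $(3,1+\theta)$ and $(3,1,\theta)$, all of which have $R+C=4A+2\theta^2$.
For $n=20$, \eqref{eq.B} gives $\hat A\leq3.84$, whereas Lemma~\ref{lem.ineq}(c) gives $\hat A\geq3.9$.
For $n=23$, we obtain in turn $\hat A\leq4.39$, $z\leq.2$ and $A\leq4.5$.
Then $\min\{R,C\}\leq8.25$, whereas \eqref{eq.C} requires at least $8.35$.

For $n=17$, the diagram $(3,\theta)$ would need $\theta\geq.7$, which makes $\hat A>3.5$.
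Only $(2+\theta,1)$ remains, and it has $R+C\leq3.75A$.
We obtain $\hat A\leq3.303$, $z\leq.2$ and $A\leq3.41$.
Then $C=5+\theta^2\leq5.17$, whereas \eqref{eq.C} requires at least $5.21$.

For $n=11,14$, the diagram is $(2,\theta)$ with $\theta>0$, or else $n=11$ and it is a single row of length in $(2,2.15]$.
In particular, $z_2=0$.
For $(2,\theta)$, we have
\[
\hat A=2+\frac{\theta(1-\ell^2(2-\theta))}{1+\ell^2\nu(\theta)},\qquad R=4+\theta^2,\qquad C=2+2\theta+\theta^2.
\]
Brackets indicate the values for $n=14$.
If $\theta\geq.225$ $[.685]$, then $\hat A\geq2.191$ $[2.635]$.
By \eqref{eq.row},
\[
\hat A(k+1-R/A)+z(m-Dz)\leq m^2(1-f),
\]
and so $z\leq.22$.
The right-hand side of \eqref{eq.B} is then at most $11.05$ $[18.15]$.
However, $\hat A(2k+2-(R+C)/A)$ increases with $\theta$ and is at least $11.07$ $[18.19]$.

For smaller $\theta$, and for the single row, $\hat A\leq2.196$ $[2.644]$.
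Then \eqref{eq.A} gives $z\leq.223$ $[.07]$.
The middle term of \eqref{eq.C} is at most $2.47$ $[3.84]$, while the last term is at least $2.49$ $[3.85]$.
\end{proof}

\subsection{High dimensions}\label{sec.high}

For larger $n$, we compare $R$ and $C$ with $\Phi(A)$, which is their value on a symmetric hook with integer arms.

\begin{lemma}\label{lem.high}
If $n\geq26$, then $\eta=0$ and the core is zero.
\end{lemma}

\begin{proof}
Put $\tau_0=1/4+\ell/5$.
For $\tau_0\leq\tau\leq1$, equations \eqref{eq.omega}--\eqref{eq.row} and Lemma~\ref{lem.lower}(c) give
\begin{multline}\label{eq.tilt}
\gamma\big((1-\tau)\xi_c+\tau\xi_r\big)-\ell^2\big(\Phi(\hat A)-\nu_0\big)\\
\geq\Big(1-\ell f-\frac{\gamma+f}4\Big)\omega+\big(\tau D_2-(1-\tau)D_1\big)(H_1-H_2)-\tau H_1^2-(1-\tau)H_2^2.
\end{multline}
By Lemma~\ref{lem.side}, the first term on the right is at least $(.613-.973\ell)\eta$.
The right-hand side is thus nonnegative at $\tau=\tau_0$ and at least $.88H_1$ at $\tau=1$.
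By linearity, it is nonnegative throughout.

We have $\hat A\geq mf\geq4.738$, and $\hat A\geq5.23$ if $n\geq29$.
Lemma~\ref{lem.ineq}(c) gives in turn $\ell A\leq.716$, $A-\hat A\leq.257$ and $\ell A\leq.691$.
Taking $\tau=1/2$ in \eqref{eq.tilt} gives $R+C\geq A(\hat A/2+2-1/\hat A)$.
With this, Lemma~\ref{lem.ineq}(c) improves to $A-\hat A\leq.14$, and so $\ell A\leq.68$.
Now \eqref{eq.tilt} and Lemma~\ref{lem.ineq}(a) yield
\begin{equation}\label{eq.gap}
W_\tau:=\Phi(A)-(1-\tau)C-\tau R\leq\nu_0+.015+.035A\qquad(\tau_0\leq\tau\leq1-\tau_0).
\end{equation}

This range is symmetric about $1/2$, and so in analyzing \eqref{eq.gap} we may assume that the first row is the longer arm.
Call the arms $a\geq b$, put $\Delta=a-b$, and let $A_*,R_*,C_*$ refer to the core. Then
\[
A=a+b-1+A_*,\qquad R=a^2+b-1-\nu(b)+2A_*+R_*,
\]
and similarly for $C$. Hence
\begin{multline*}
W_\tau=\frac\Delta4\big((2-4\tau)(a+b-1)-\Delta\big)+\frac{A_*}4(2A-A_*-4)\\
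-(1-\tau)C_*-\tau R_*+(1-\tau)\nu(a)+\tau\nu(b).
\end{multline*}
At $\tau=\tau_0$, the first term is at least $\Delta(2b-1.55)/4$.

\textbf{The core has area less than $1$.}
Suppose $A_*\geq1$.
If $a<3$, then the core is a single entry $1$.
Since $\nu$ is $1$-Lipschitz, we get $W_{\tau_0}\geq(3-(6-A)^2)/4$ with $A<6$, and this violates \eqref{eq.gap}.
If $a\geq3$, we use $R_*\leq(a-1)A_*$, $C_*\leq(b-1)A_*$ and $R_*+C_*\leq A_*^2+A_*$ to get
\[
W_{\tau_0}\geq.61\Delta+\frac{A_*}4(1.9a-4.9),\qquad W_{1/2}\geq A_*(a-2)-\frac{(A_*+\Delta)^2}4.
\]
For fixed $A_*$ and $\Delta$, both bounds grow faster in $a$ than the right-hand side of \eqref{eq.gap}, so we may put $a=3$.
The first bound confines $(A_*,\Delta)$ to the triangle with vertices $(1,0)$, $(1,.43)$ and $(2.67,0)$.
The second is concave, and it violates \eqref{eq.gap} at all three vertices.

\textbf{The arms are nearly equal.}
Now $R_*=C_*=A_*^2$, and so \eqref{eq.gap} at $\tau_0$ gives
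\[
\Delta(2b-1.69)-.28(b-1)+.33A_*\leq4\nu_0+.2.
\]
Suppose $\Delta\geq1/2$.
For fixed $A$ and $A_*$, the left-hand side is concave in $\Delta$.
It is at least $.36A-.415$ at $\Delta=1/2$, and at least $.31(A-1)$ at $b=1$.
Both values are too large, and so $\Delta<1/2$.
It follows that $b\geq2.11$ and $\ell a\leq.428$, and hence $b(1-\ell a)\geq1.46$.
Deleting the first row or column leaves area at most $a$, so $D'\geq.949$ in either case.

\textbf{The side diagrams vanish.}
We have $\max\{R,C\}\leq\Phi(A)+A/4+1/16$.
Thus \eqref{eq.tilt} at $\tau=1$ gives $.88m^2H_1\leq.328+.285A$, and so $H_1\leq.265\ell$.
Suppose $\Lambda_1\neq0$.
Its scaled slopes are at most $.29\ell$, and so \eqref{eq.sign} gives $G_1\leq.32\ell(G_2+G_3)$.

Let $\rho_r$ and $\rho_c$ be the scaled slopes of the first row and column of $\Lambda$.
By Lemma~\ref{lem.peel}, $\rho_r\leq\ell a$ and $\rho_c\geq.949\ell b$.
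The last nonzero column meets only the first row, and so its scaled slope $\rho$ is at most $1.06\ell$.
Some index of $V_1$ belongs to no diagram, so \eqref{eq.free} gives $G_3\geq\rho_c(G_2+G_3)$.
Applying \eqref{eq.sign} to the last nonzero entry of the first row now gives
\[
.32\ell\rho_r+\rho\geq\rho_c(1-\rho_r).
\]
The left-hand side is at most $1.2\ell$, and the right-hand side is at least $1.38\ell$.
Thus $\eta=0$.

\textbf{The core vanishes.}
By Lemma~\ref{lem.single}(c), $\Lambda$ is symmetric.
If $0<A_*<1$, then Lemma~\ref{lem.plane} makes $a=b$ an integer, and so $a\geq3$.
Then \eqref{eq.gap} gives $A_*<.38$.
Let $P$ and $T$ be the slopes of the first and second rows.
Combining \eqref{eq.sign} for the entry $(2,2)$ with \eqref{eq.free} for both arms gives $2T\geq P$.
On the other hand, Lemma~\ref{lem.peel} and symmetry give
\[
P\geq\ell aD',\qquad T\leq\ell A_*+\ell/D'.
\]
These are incompatible, since $D'\geq.967$ for $a=3$ and $D'\geq.949$ for $a\geq4$.
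\end{proof}

\section{Packings with one large class}

It remains to treat $n=3k+1$ with sizes $(k,k,k+1)$.
Place the rows of $\Lambda_1$ and $\Lambda_2$ in $V_3$, let $U_i$ denote $F_r$ for $\Lambda_i$, and assume $H_1\geq H_2$.
The row slopes are at most $\ell k/2$.
Since $\Gamma_{11}\Gamma_{22}=(m+H_3)^2$ and $\Gamma_{22}\geq\Gamma_{11}$, we have
\begin{equation}\label{eq.U}
U_1\geq f,\qquad U_1+U_2\geq2f.
\end{equation}
Next, $D_2=D_1\Gamma_{22}/(m+H_3)\leq\ell D_1(k+U_1)$, and so
\[
\gamma_2\geq f+\gamma_1\big(\ell k-\min\{\ell k/2,\kappa_0\gamma_1\}\big).
\]
The right-hand side increases with $\gamma_1\geq\gamma_2$. Hence
\begin{equation}\label{eq.gamma}
\kappa_0\gamma_2^2+\ell f\gamma_2\geq f.
\end{equation}
Finally, \eqref{eq.sum} gives
\begin{equation}\label{eq.c}
E\geq c_1+c_2+c_3,\qquad c_i=H_i(1+h_i/2-\Xi_i)\quad(i=1,2),\qquad c_3=H_3(2-\ell\Gamma_{33}-\Xi_3).
\end{equation}

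To bound $c_1$ and $c_2$, regard $g,h,H$ as functions of $\gamma$ and put
\[
Q_X(\gamma)=H(1+h/2-X-g/X),\qquad c(\gamma)=Q_\gamma(\gamma),\qquad\sigma(\gamma)=E/2-c(\gamma).
\]
By Lemma~\ref{lem.ineq}(b), $c_i\geq c(\gamma_i)$, and $c_i\geq Q_X(\gamma_i)$ if the slopes of $\Lambda_i$ are at most $X$.
In the ranges below, $c$ is concave in $\gamma$, $Q_X$ is concave in $h$, and both decrease with $\ell$.
It thus suffices to check bounds at the endpoints of an interval.
For $k\leq6$, we use Table~\ref{table}.
For $k\geq7$, we use
\[
E/2\leq.2435-.1875\ell,\qquad Q_X(\gamma)\geq\gamma(1+g)(1+g/2-X-g/X).
\]
The last bound is concave in $\ell$, and so only $\ell=0$ and $\ell=.14$ need checking.

Call $\Lambda_i$ \textbf{wide} if its first row attains the largest slope $P$, and \textbf{tall} otherwise.
Apply Lemma~\ref{lem.peel} to the first row or column accordingly.
The next lemma shows that a nonzero rest raises $c_i$.

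\begin{lemma}\label{lem.rest}
Put $D_0=1-\ell p$ and $\chi(p)=\big(1/D_0-\ell(1+p^2)(1+D_0)\big)/D_0^2$.
For $i=1,2$, and with the subscript omitted on the right,
\begin{align}
c_i&\geq c(p)+H'\big(\chi(p)-\Xi'\big),\qquad\Xi'\leq\min\{2\kappa_0\gamma',\gamma'+\ell\},\label{eq.p}\\
c_i&\geq c(\gamma)+\frac{\gamma'}{D}\Big(2p-\gamma'-\frac{\ell(1+p^2)}{D'}\Big),\label{eq.g}\\
U_i&\leq H'^2+\frac{(\ell k/2)^2}{DD'}\ \text{ if wide},\qquad U_i\leq H'^2+\frac1{\kappa DD'}-1\ \text{ if tall}.\label{eq.tall}
\end{align}
\end{lemma}

\begin{proof}
Lemmas~\ref{lem.peel} and~\ref{lem.ineq} give \eqref{eq.tall} and the bound on $\Xi'$.
Since $(1+P^2)/\kappa\leq1+p^2$, they also give
\[
c_i\geq H+\frac{\ell H^2}2+1-\frac{1+p^2}{DD'}-H'\Xi'.
\]
Subtracting $c(\gamma)$ and using $D\Xi'\leq2D'\gamma'$ gives \eqref{eq.g}.
Subtracting $c(p)$ and using $D'\geq D/D_0$ leaves at least
\[
H'\Big(\frac{1/D+1/D_0}{2D_0^2}-\frac{\ell(1+p^2)(1+1/D)}{D_0}-\Xi'\Big).
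\]
This increases with $1/D\geq1/D_0$, which gives \eqref{eq.p}.
\end{proof}

In our ranges, $\chi$ increases with $p$ and decreases with $\ell$.

\begin{lemma}\label{lem.rows}
We have $k\geq4$ and $\Lambda_3=0$, and each of $\Lambda_1,\Lambda_2$ is a single row.
\end{lemma}

\begin{proof}
\textbf{Step 1: Initial bounds.}
We claim that $c_3>0$ unless $\Lambda_3=0$, and that $\Xi_3\leq.63$.
We also claim the following bounds, in which $\bar X=\max\ell(k+1)/2$ is rounded up and bounds the slopes.
\[
\begin{array}{c|ccc}
k&\gamma_2\geq&\gamma_1\leq&\bar X\\\hline
3&.44&.77&(\sqrt5-1)/2\\
4&.425&.923&.5947\\
\geq5&.41&.92&.5772
\end{array}
\]
The bounds on $\gamma_2$ come from \eqref{eq.gamma}.
For $k\geq6$, Lemma~\ref{lem.sizes} gives $\gamma_1\leq.86$, $\gamma_3\leq.45$ and $\ell\Gamma_{33}\leq1.27$, which suffice.
For $k\leq5$, put $u=k/(2m+k)$ and $v=(k+1)/(2m+k+1)$.
Lemma~\ref{lem.three} gives
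\[
D_1\geq(1-u-v)S,\qquad D_3\geq(1-2u)S,\qquad\ell\Gamma_{33}\leq\frac{v}{u(1-u-v)S}.
\]
For $k=3,4,5$, we have $S\geq2.5374,\ 2.5618,\ 8/3$.
The resulting bounds are weakest at $m=m_0$.
They give the stated bounds on $\gamma_1$, as well as
\[
g_3\leq.07,\ .09,\ .066,\qquad\ell\Gamma_{33}\leq1.578,\ 1.483,\ 1.37.
\]
Also, $\Xi_3$ is at most $6.83g_3$, $13g_3/3+.238$ and $.55$, respectively.
Thus $\ell\Gamma_{33}+\Xi_3<2$, except possibly when $k\leq4$ and $g_3\geq.06$.
In that case $D_1/D_2\geq.945$, and the same conclusion follows from
\[
\ell\Gamma_{33}=\frac{D_3}{D_1D_2}\leq\frac{1-g_3}{.2497(S-1+g_3)^2}.
\]

Now bound $c_i$ by $c(\gamma_i)$ when $\gamma_i\leq\bar X$, and by $Q_{\bar X}(\gamma_i)$ otherwise.
For $k=3$, this gives
\[
c_i\geq c(\bar X)\geq(7-3\sqrt5)/2\geq E/2.
\]
Equality must hold throughout, and so $m=1+\sqrt5$, $\Lambda_3=0$, $\gamma_i=2\ell$ and $\Xi_i=3\ell$.
Then $U_i=f=\ell H_i$, and both diagrams have $\xi_c=2\ell=X_3$.
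Their first columns give vectors parallel to $e_1-e_2$ in two different classes, contrary to Lemma~\ref{lem.three}.

Thus $k\geq4$. From now on, brackets indicate the values for $k=4$.
Evaluating at the endpoints gives
\[
\begin{aligned}
\sigma(\gamma)&\leq.016\ [.0212]&&\text{for }.41\ [.345]\leq\gamma\leq\bar X,\\
\sigma(\gamma)&\leq.01\ [.0086]&&\text{for }.41\ [.425]\leq\gamma\leq.535\ [.52].
\end{aligned}
\]
Together with the bound from $Q_{\bar X}$ and \eqref{eq.c}, this shows $|c_i-E/2|\leq.016$ $[.0212]$ for $i=1,2$.

\textbf{Step 2: $\gamma_1\leq.535$ $[.52]$.}
Suppose otherwise, and apply Lemma~\ref{lem.rest} to $\Lambda_1$.

First let $k\geq5$.
Since $Q_{.42}>E/2+.016$ on $[.535,.92]$, we have $P>.42$.
Thus $p>.416$, $\gamma'<.504$ and $\chi\geq.77$.
By \eqref{eq.p}, $\gamma'(.77-\Xi')\leq.032$, and so $\gamma'\leq.048$.
If $\Lambda_1$ is tall, then \eqref{eq.tall} gives $U_1<.16<f$.
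If it is wide, then $p\leq1/2$ and $\gamma_2\leq\gamma_1\leq.548$.
We may then replace $.032$ by $\sigma(p)+\sigma(\gamma_2)\leq.022$.
This gives $\gamma'\leq.032$ and $\gamma_1\leq.532$, a contradiction.

Now let $k=4$, so that $c_1\leq.2154$.
This value is exceeded by $Q_{.35}$ on $[.52,.645]$, by $Q_{.49}$ on $[.645,.923]$, and by $Q_{.551}$ on $[.863,.923]$.
Hence $p>.345$, and \eqref{eq.p} gives
\begin{equation}\label{eq.four}
\gamma'\big(\chi(p)-\min\{2.03\gamma',\gamma'+.238\}\big)\leq.0424.
\end{equation}
If $\gamma'\geq.3$, then $\gamma_1\geq.645$, and so $p>.483$ and $\chi\geq.736$.
Then \eqref{eq.four} forces $\gamma'>.38$.
This gives $\gamma_1\geq.863$ and $P\leq.551$, which is impossible.
Thus $\gamma'<.3$, and \eqref{eq.four} with $\chi\geq.686$ gives $\gamma'\leq.082$.

If $\Lambda_1$ is wide, then $.438\leq p\leq.476$ and $\gamma_2\leq.558$.
We may replace $.0424$ by $\sigma(p)+\sigma(\gamma_2)\leq.024$, which gives $\gamma_1\leq.516$, a contradiction.
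If it is tall and $p\leq.535$, then \eqref{eq.tall} gives $U_1<.203<f$.
If it is tall and $p>.535$, then $\chi\geq.75$ and so $\gamma'\leq.07$.
Its first column has length between $2.249$ and $2.7$, and so $\kappa\geq1.0099$.
Again, \eqref{eq.tall} gives $U_1<.203<f$.

\textbf{Step 3: $\gamma_1'+\gamma_2'\leq.039$ $[.033]$.}
By Step~2 and \eqref{eq.c},
\begin{equation}\label{eq.slack}
\big(c_1-c(\gamma_1)\big)+\big(c_2-c(\gamma_2)\big)+c_3\leq.02\ [.0172],
\end{equation}
and all three terms are nonnegative.
For either diagram, $c_i-c(\gamma)=H(\gamma+\ell-\Xi)$ and $\Xi\leq2\kappa p$.
Hence $2p\geq\gamma+.95\ell-.049$, with $.037$ in place of $.049$ when $k=4$.
If $\gamma'\geq.16$ $[.1]$, then the factor in parentheses in \eqref{eq.g} is at least $.13$ $[.2]$, contrary to \eqref{eq.slack}.

For smaller $\gamma'$, bound the last term of \eqref{eq.g} from below by substituting $\gamma=.41$ $[.425]$, $p=\gamma-\gamma'$ and $\ell=.1924$ $[.23788]$.
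The result is concave in $\gamma'$ and vanishes at $0$.
It exceeds $.02$ $[.0172]$ at $\gamma'=.039$ $[.033]$ and at $\gamma'=.16$ $[.1]$.
The claim follows.

\textbf{Step 4: Both diagrams are wide.}
By \eqref{eq.tall}, a tall diagram has $U_i<.16<f$, and so $\Lambda_1$ is wide.
For $k=4$, this gives $\gamma_1\leq.509$.
If $\Lambda_2$ were tall, then \eqref{eq.tall} would give
\[
U_1+U_2\leq\frac{1+(\ell k/2)^2+h_1'+h_2'}{D_1}-1+(H_1'+H_2')^2\leq.252+.71\ell\ \ [.406].
\]
This is less than $2f$, contrary to \eqref{eq.U}.

\textbf{Step 5: The sign condition.}
Now $\ell\Gamma_{33}\leq1.303$, so \eqref{eq.slack} gives $H_3(.697-\Xi_3)\leq.02$.
Using first $\Xi_3\leq.63$ and then $\Xi_3\leq2H_3$, we get $H_3\leq.032$.
In $\Lambda_1$ and $\Lambda_2$, the scaled row slopes are at most $1/(1+D_1)\leq.533$.
By Lemma~\ref{lem.peel}, the scaled column slopes are at most $.25$.
Adding \eqref{eq.sign} for one entry of each diagram gives $G_3\geq.09(G_1+G_2)$.
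A nonzero entry of $\Lambda_3$ would give $G_3\leq.04(G_1+G_2)$.
Thus $\Lambda_3=0$.

With $D_3=1$, Lemma~\ref{lem.peel} and Steps~2--4 give the following bounds on scaled slopes in both diagrams.
\[
\begin{array}{c|cccc}
k&\text{first row}\geq&\text{rows}\leq\rho_r&\text{columns}\leq\rho_c&\text{later rows}\leq\rho_0\\\hline
4&.4345&.533&.246&.043\\
\geq5&.371&.528&.215&.049
\end{array}
\]
By Lemma~\ref{lem.three}(b), both $V_1$ and $V_2$ contain an index that belongs to no diagram.
Thus \eqref{eq.free} gives $G_1,G_2>0$ and $G_3\leq s\min\{G_1,G_2\}$, where $s=1.7$ $[1.302]$.
Suppose $\Lambda_i$ has a second row, and let $\Lambda_j$ be the other diagram.
Applying \eqref{eq.sign} to an entry of that row and to an entry of $\Lambda_j$ gives
\[
\rho_cG_j\geq\big((1-\rho_0)(1-\rho_c)-\rho_0s\big)G_i,\qquad(\rho_rs+\rho_c)G_i\geq(1-\rho_r)(1-\rho_c)G_j.
\]
The first inequality gives $G_j/G_i\geq3.08$ $[2.70]$, and the second gives $G_j/G_i\leq3.01$ $[2.68]$.
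This contradiction completes the proof.
\end{proof}

We can now assemble the classification.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By Lemma~\ref{lem.plane}, it suffices to identify the maximizer $B$.

For $n=10$, Lemmas~\ref{lem.one} and~\ref{lem.rows} give the square family with $t=1$.

For $n=3k+1\geq13$, the same lemmas give sizes $(k,k,k+1)$ and two single rows.
Their lengths $a_1,a_2$ lie between $1$ and $(k+E)/2$.
Negate the two vectors that index these rows.
Move the one from $\Lambda_1$ into $V_1$, and move the one from $\Lambda_2$ into $V_2$.
After reordering, $B$ becomes $B(\Lambda)$, where $\Lambda$ has zero core and arms $k+1-a_i\in[2,k]$.
By Lemma~\ref{lem.single}(c), $\Lambda$ belongs to the hook family.

For $n=3k+2$, Lemmas~\ref{lem.low}, \ref{lem.high} and~\ref{lem.single}(c) give $B=B(\Lambda)$ with $\Lambda$ symmetric.
It belongs to the hook family unless $n\in\{17,20,23\}$.
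For these three values, $A<5$ and there are at most two fractional entries, so $\Lambda$ belongs to one of the two families.
At $m=m_0$ and $t=1.092,\ 1.36,\ 1.63$, respectively, both left-hand sides in \eqref{eq.hook} are smaller than the right-hand sides.
Lemma~\ref{lem.single}(b) therefore excludes the hook family.

In every case, $(m,\Lambda)$ satisfies \eqref{eq.main} by Lemma~\ref{lem.single}(c), and it is the only solution in its family by Lemma~\ref{lem.single}(b).
\end{proof}

\appendix

\section{Low-dimensional packings}

Table~\ref{table} lists the bounds $m_0$ used above.
In each row, the member of the indicated family with parameter $t$ satisfies \eqref{eq.main} at $m_0$ with $\geq$ in both places.
The last column is $1/(2m_0-1)$, rounded up.

\begin{table}[h]
\begin{center}
\begin{tabular}{rrllll}
$d$&$n$&family&$t$&$m_0$&$\mu\leq$\\\hline
8&10&square&1&$1+\sqrt5$&.1828\\
9&11&hook&.5542&3.5679&.1630\\
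11&13&hook&2.192&4.2039&.1350\\
12&14&hook&.823&4.566&.1230\\
14&16&hook&2.778&5.1977&.1065\\
15&17&square&.172&5.5635&.0988\\
17&19&hook&3.366&6.1928&.0879\\
18&20&square&.7&6.5607&.0825\\
21&23&square&1.116&7.5575&.0709\\
24&26&hook&1.898&8.554&.0621
\end{tabular}
\end{center}
\caption{Lower bounds on $m$ and the resulting coherences.\label{table}}
\end{table}

\end{document}
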